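\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Xb}{\overline{X}}
\newcommand{\eb}{\overline{\epsilon}}
\newcommand{\amax}{\alpha^{\mathrm{max}}}

\begin{document}

\title[Reid's inequality in arbitrary characteristic]{Reid's inequality in arbitrary characteristic \\ for surfaces with negative definite \\ Albanese ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

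\begin{abstract}
M. Reid conjectured that $K^2\geq 6\chi$ for a minimal surface of general type whose Albanese map is birational onto its image. This was recently proved in characteristic zero. We prove the inequality in every characteristic, provided that the curves along which the Albanese map ramifies have negative definite intersection matrix. The map is not required to be birational. In particular, Reid's conjecture holds in positive characteristic whenever the Albanese image has isolated singularities, of any kind.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let
\[ a : X \longrightarrow A \]
be a morphism from a smooth projective surface to an abelian variety, over an algebraically closed field of arbitrary characteristic. If $a$ is unramified, then $\Omega_X$ is globally generated. Hence $c_1^2\geq c_2$, which by Noether's formula means that $K_X^2\geq 6\chi(\cO_X)$. Our main result says that this inequality survives arbitrary ramification along a negative definite configuration of curves.

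\begin{intthm}[= Corollary \ref{cor:main}]
Let $E_1,\dots,E_r$ be irreducible curves on $X$ with negative definite intersection matrix, such that $K_X\cdot E_i\geq 0$ for all $i$. Suppose that $a$ is unramified outside the union of the $E_i$ and a finite set. Then
\[ K_X^2\ \geq\ 6\,\chi(\cO_X). \]
\end{intthm}

\begin{intthm}[= Corollary \ref{cor:reid}]
Let $X$ be a minimal surface of general type whose Albanese map is birational onto a surface with isolated singularities. Then $K_X^2\geq 6\chi(\cO_X)$.
\end{intthm}

Equality holds for smooth ample divisors in abelian threefolds, so the constant $6$ is optimal in every characteristic.

Recall that a minimal surface with generically finite Albanese map satisfies the \emph{Severi inequality} $K^2\geq 4\chi$. Over $\mathbb{C}$ this is due to M. Manetti when $K$ is ample (cf.~\cite{Ma}) and to R. Pardini in general (cf.~\cite{Pa}). In positive characteristic it is due to X. Yuan and T. Zhang (cf.~\cite{YZ}). The bound is attained by double covers of abelian surfaces. Reid predicted that $4$ can be replaced by $6$ when the Albanese map is birational onto its image (cf.~\cite{Re}; \cite{BPS}, Question 7.12).

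Over $\mathbb{C}$, M. Barja, R. Pardini and L. Stoppino obtained the constant $5$ under this hypothesis (cf.~\cite{BPS}; see \cite{Ji} for related bounds), and the conjecture itself has now been proved in \cite{S}. This leaves the following question.
\begin{quote}
\textit{Does Reid's inequality hold in positive characteristic?}
\end{quote}
The surfaces concerned need not lift to characteristic zero, and their Albanese maps may be wildly ramified. We know of no answer in the literature beyond the cases recalled in \S\,6.1 and \S\,6.2.

Theorem B answers the question when the singularities of the image are isolated, with no restriction on their type, on the codimension, or on the characteristic. \emph{We do not answer it in full.} The case left open is that in which the image is singular along a curve and the ramification curves of $a$ do not form a negative definite configuration (cf.~\S\,6.3). On the other hand, Theorem A applies to maps of any degree onto their image, so that even over $\mathbb{C}$ it is not a special case of Reid's conjecture.

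The proof uses the direct image $F_*\cO_A$ under a high iterate $F$ of the Frobenius morphism. Its pull-back to the Frobenius twist of $X$ has numerically trivial Chern classes, so it computes $\chi(\cO_X)$. It is also a non-reduced sheaf of algebras, and we filter it by orders of vanishing in the directions normal to $X$. The filtration is a relative of the canonical filtration of a Frobenius direct image (cf.~\cite{JRXY}, \S\,5.3; \cite{Sun}). We count sections of the graded pieces through their leading terms along a curve, as in the theory of Okounkov bodies (cf.~\cite{LM}), and we restrict Cartier operators to that curve by Fedder's lemma (cf.~\cite{Fe}).

The difficulty is that the graded pieces are not $\cO_X$-modules along the $E_i$, and we have no description of them there. Two ideas make such a description unnecessary. First, we multiply leading terms \emph{three at a time}, so that the product lies in the socle of the algebra, which duality controls. A cyclic symmetry then gives a sharp bound for the average contribution of the $E_i$ (cf.~Proposition \ref{prop:sum}). Second, we twist \emph{each graded piece by a different multiple} of a divisor orthogonal to the $E_i$. This removes the error terms from the count (cf.~the proof of Theorem \ref{thm:main}).

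In \S\,6 we compare Theorem A with the positivity of Chern classes and with M. Enokizono's inequality for hypersurface singularities.

\section{Preliminaries}

\subsection{}
Except in Corollaries \ref{cor:main} and \ref{cor:reid} and in \S\,6, the ground field $k$ is an algebraic closure of $\mathbb{F}_p$, where $p$ is any prime. A \emph{curve} on a surface is an integral closed subscheme of dimension one. For a real number $b$, we write $b_+:=\max\{b,0\}$.

\subsection{}
We fix a smooth projective surface $X$ with canonical divisor $K$, an abelian variety $A$ of dimension $g$, a morphism $a:X\to A$, and curves $E_1,\dots,E_r$ ($r\geq 0$) with negative definite intersection matrix. Write $E:=\bigcup_i E_i$. We assume that $a$ is unramified outside the union of $E$ and a finite set. After replacing $A$ by its product with an elliptic curve, we may assume that
\[ c:=g-2\geq 1 . \]

\subsection{}
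Since $k$ is algebraic over $\mathbb{F}_p$, there is a birational morphism
\[ \mu:X\longrightarrow \Xb \]
to a normal projective surface which contracts $E$ to a finite set and is an isomorphism elsewhere (cf.~\cite{Ar}, Theorem 2.9). Let $H$ be the pull-back of a very ample divisor on $\Xb$. The $j$-th twist of a sheaf $\cF$ on $\Xb$ by this divisor is denoted by $\cF(j)$. We set
\[ h:=H^2>0, \qquad \kappa:=K\cdot H . \]

\subsection{}
Let $q=p^e$. For a $k$-scheme $Y$, denote by $F:Y\to Y'$ the $e$-fold relative Frobenius morphism. Frobenius twists of sheaves, divisors and morphisms are also marked with a prime. Thus $F^*L'\cong L^{\otimes q}$ for a line bundle $L$. We identify the topological spaces of $Y$ and $Y'$. If $Y$ is reduced, we regard $\cO_{Y'}$ as the subring of $q$-th powers in $\cO_Y$.

If $Y$ is smooth of dimension $d$, then $F_*\cO_Y$ is locally free of rank $q^d$, and duality gives an isomorphism of $\cO_Y$-modules
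\[ \sHom_{\cO_{Y'}}(F_*\cO_Y,\cO_{Y'})\cong \omega_Y^{\otimes(1-q)} . \]

\subsection{}
Let $C$ be a curve on $X$, possibly singular. A local section of $\omega_X^{\otimes(1-q)}(-(q-1)C)$, regarded as a map $F_*\cO_X\to\cO_{X'}$, sends the ideal of $C$ into the ideal of $C'$. Hence it induces a map $F_*\cO_C\to\cO_{C'}$. By Fedder's lemma (cf.~\cite{Fe}, Lemma 1.6), this defines an isomorphism
\[ \omega_X^{\otimes(1-q)}(-(q-1)C)|_C\ \cong\ \sHom_{\cO_{C'}}(F_*\cO_C,\cO_{C'}). \]

\subsection{}
Denote by $G$ the kernel of $F:A\to A'$. We use the following properties of the sheaf of algebras $F_*\cO_A$, which is locally free of rank $q^g$.
\begin{itemize}
\item[(i)] Since $F$ is a $G$-torsor, $F^*F_*\cO_A$ is trivial. Hence the Chern classes of $F_*\cO_A$ are numerically trivial.
\item[(ii)] Since $\omega_A$ is trivial, the $\cO_{A'}$-dual of $F_*\cO_A$ is a free $F_*\cO_A$-module of rank one.
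\item[(iii)] Let $\cP$ be the Poincar\'e bundle on $A\times\widehat{A}$, and let $S\subseteq\widehat{A}'$ be the kernel of the isogeny dual to $F$. Then $F_*\cO_A$ is the direct image on $A'$ of $\cP'|_{A'\times S}$ (cf.~\cite{Mu}, \S\,3).
\end{itemize}

\section{Frobenius direct images}

In this section we embed the pull-back of $F_*\cO_A$ in a truncated polynomial algebra over $\cO_X$.

Let $V$ be the space of invariant $1$-forms on $A$, identified with the cotangent space at the origin. Set
\[ \cN:=\ker(\cO_X\otimes V\to\Omega_X). \]
At a point where $a$ is unramified, $V$ generates $\Omega_X$, and the triples in $V^3$ which do not generate $\Omega_X$ there form a subset of codimension two. So a general triple $\eta_1,\eta_2,\eta_3\in V$ is linearly independent and has the following properties:
\begin{itemize}
\item the $2$-form $a^*(\eta_1\wedge\eta_2)$ is nonzero;
\item $\eta_1,\eta_2,\eta_3$ generate $\Omega_X$ at the generic point of every curve not contained in $E$.
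\end{itemize}
Fix such a triple, independently of $q$, and write
\[ \Delta:=\mathrm{div}\big(a^*(\eta_1\wedge\eta_2)\big)=B+Z, \]
where $Z$ is supported on $E$ and $B$ has no component in $E$. Then $\Delta$ is an effective canonical divisor, and $\kappa=B\cdot H\geq 0$.

Choose regular parameters $s_1,s_2,t_1,\dots,t_c$ at the origin of $A$ such that the classes of $s_1,s_2,t_c$ in $V$ are $\eta_1,\eta_2,\eta_3$. The coordinate ring of $G$ is
\[ k[G]=k[s_1,s_2,t_1,\dots,t_c]/(s_1^q,s_2^q,t_1^q,\dots,t_c^q). \]
We grade it by total degree and identify its part of degree one with $V$.

\begin{defi}
Set $\cA:=a'^*F_*\cO_A$, a sheaf of $\cO_{X'}$-algebras. Denote by $\iota:\cA\to\cO_X$ the $\cO_{X'}$-algebra homomorphism induced by $a^*$. The translation action of $G$ on $A$ induces an $\cO_{X'}$-linear coaction $\rho:\cA\to\cA\otimes k[G]$. We define the \emph{Taylor expansion}
\[ \tau:=(\iota\otimes\mathrm{id})\circ\rho:\ \cA\longrightarrow\cO_X\otimes k[G], \]
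and denote by
\[ \tau_0:\cA\longrightarrow\cO_X[t_1,\dots,t_c]/(t_1^q,\dots,t_c^q) \]
the homomorphism obtained from $\tau$ by setting $s_1=s_2=0$.
\end{defi}

If $f$ is a local function on $A$, then $\tau(1\otimes f)$ has constant term $a^*f$. Its linear term is $df$, regarded as a section of $a^*\Omega_A=\cO_X\otimes V$.

\begin{lemma}\label{lem:taylor}
The homomorphism $\tau_0$ is injective, and it is an isomorphism over $X\setminus\Delta$. Over $X\setminus\Delta$, the ideal $\ker(\iota)$ is locally generated by elements whose images under $\tau$ have linear term in $\cN$.
\end{lemma}

\begin{proof}
Let $x$ be a closed point of $X\setminus\Delta$. Choose $y_1,y_2\in\cO_{A,a(x)}$ whose differentials form a basis of $\Omega_{X,x}$. The monomials $y_1^iy_2^j$ with $0\leq i,j<q$ form a basis of $\cO_{X,x}$ over $\cO_{X',x}$. In particular, $\iota$ is surjective at $x$.

Given $f\in\cO_{A,a(x)}$, write $a^*f=\sum c_{ij}\,a^*(y_1^iy_2^j)$ with $c_{ij}\in\cO_{X',x}$, and set
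\[ u_f:=1\otimes f-\sum c_{ij}\otimes y_1^iy_2^j\ \in\ \ker(\iota). \]
The linear term of $\tau(u_f)$ is the projection of $df$ to $\cN_x$ along the span of $dy_1$ and $dy_2$. As $f$ varies, these projections generate $\cN_x$. Since $x\notin\Delta$, setting $s_1=s_2=0$ maps $\cN_x$ isomorphically onto $\bigoplus_i\cO_{X,x}t_i$. Hence the elements $\tau_0(u_f)$ generate the nilpotent ideal $(t_1,\dots,t_c)$.

It follows that $\tau_0$ is surjective at $x$. Its source and target are locally free $\cO_{X'}$-modules of rank $q^g$. So $\tau_0$ is bijective at $x$ and injective everywhere, and the $u_f$ generate $\ker(\iota)$ at $x$.
\end{proof}

\section{Sheaves of leading coefficients}

In this section we filter $\cA$ and study the graded pieces.

Set $I:=\{0,1,\dots,q-1\}$. We order the multi-indices $\alpha\in I^c$ first by $|\alpha|=\sum_i\alpha_i$, then by $\alpha_c$, and then lexicographically. This total order is compatible with addition. Its largest element is
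\[ \amax:=(q-1,\dots,q-1). \]

\begin{defi}
Denote by $\cA^{\geq\alpha}$ (resp., $\cA^{>\alpha}$) the subsheaf of $\cA$ formed by the sections $f$ such that $\tau_0(f)$ involves only monomials $t^\beta$ with $\beta\geq\alpha$ (resp., $\beta>\alpha$). Taking the coefficient of $t^\alpha$ identifies $\cA^{\geq\alpha}/\cA^{>\alpha}$ with a coherent $\cO_{X'}$-submodule
\[ \cG_\alpha\subseteq F_*\cO_X . \]
\end{defi}

We have $\cG_0=\iota(\cA)$. By Lemma \ref{lem:taylor}, $\cG_\alpha=F_*\cO_X$ over $X\setminus\Delta$ for every $\alpha$.

\begin{prop}\label{prop:slices}
Let $\alpha,\beta\in I^c$.
\begin{itemize}
\item[(i)] If $\alpha+\beta\in I^c$, then $\cG_\alpha\cdot\cG_\beta\subseteq\cG_{\alpha+\beta}$.
\item[(ii)] $\cG_\alpha\subseteq\cG_{(0,\dots,0,\alpha_c)}$.
\item[(iii)] $\cG_\alpha\subseteq F_*\cO_X(-\alpha_cB)$.
\end{itemize}
\end{prop}

\begin{proof}
Assertion (i) holds because $\tau_0$ is a ring homomorphism.

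Let $f$ be a local section of $\cA^{\geq\alpha}$ with image $\varphi\neq0$ in $\cG_\alpha$. By Lemma \ref{lem:taylor}, at the generic point $f$ lies in $\ker(\iota)^{|\alpha|}$. Hence $\tau(f)$ has no term of degree less than $|\alpha|$. By the same lemma, its homogeneous part $\Phi$ of degree $|\alpha|$ is a polynomial over $k(X)$ in linear forms belonging to $\cN\otimes k(X)$. Moreover,
\begin{equation}\label{eq:phi}
\Phi|_{s_1=s_2=0}=\varphi\,t^\alpha+\sum_{\beta>\alpha,\ |\beta|=|\alpha|}\varphi_\beta\,t^\beta .
\end{equation}

We prove (ii). Put $\alpha^-:=(\alpha_1,\dots,\alpha_{c-1},0)$. Let $f^-$ be the coefficient of $t^{\alpha^-}$ in $\rho(f)$, a local section of $\cA$. The comultiplication of $k[G]$ sends each parameter $y$ to $y\otimes1+1\otimes y$ plus terms of higher degree. By the coassociativity of $\rho$, the element $\tau(f^-)$ therefore has no term of degree less than $\alpha_c$, and its part of degree $\alpha_c$ is the Hasse derivative of $\Phi$ of order $\alpha^-$ with respect to $t$. So the part of degree $\alpha_c$ of $\tau_0(f^-)$ is the same Hasse derivative of \eqref{eq:phi}.

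A monomial $t^\beta$ of \eqref{eq:phi} contributes to this derivative only if $\beta_i\geq\alpha_i$ for all $i<c$. As $\beta_c\geq\alpha_c$ and $|\beta|=|\alpha|$, this forces $\beta=\alpha$. Thus $\tau_0(f^-)$ is $\varphi\,t_c^{\alpha_c}$ plus terms of higher degree, and (ii) follows.

It suffices to check (iii) at the generic point $\xi$ of a component of $B$. There $\eta_1,\eta_2,\eta_3$ generate $\Omega_X$. Hence $\cN_\xi$ is a direct summand of $\cO_{X,\xi}\otimes V$ with a basis $\nu_1,\dots,\nu_c$ satisfying
\[ \nu_i\equiv t_i+b_it_c\quad(i<c),\qquad \nu_c\equiv b\,t_c \pmod{s_1,s_2}. \]
Here $b_i\in\cO_{X,\xi}$. The element $\nu_c$ is the relation among $\eta_1,\eta_2,\eta_3$ given by their $2\times2$ minors, so $b$ is a local equation of $B$.

Since $\nu_i^q=0$, we can write $\Phi=\sum_\beta\psi_\beta\nu^\beta$ with $\beta\in I^c$ and $\psi_\beta\in k(X)$. The $\nu^\beta$ are part of an $\cO_{X,\xi}$-basis of $\cO_{X,\xi}\otimes k[G]$, so $\psi_\beta\in\cO_{X,\xi}$. Modulo $(s_1,s_2)$, the product $\nu^\beta$ equals $b^{\beta_c}t^\beta$ plus larger monomials. Comparison with \eqref{eq:phi} shows that $\alpha$ is the smallest index with $\psi_\alpha\neq0$, and that $\varphi=\psi_\alpha b^{\alpha_c}$. This proves (iii).
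\end{proof}

The last graded piece is controlled by duality.

\begin{lemma}\label{lem:socle}
There is a rational section $\sigma$ of $\omega_X^{\otimes(1-q)}$, without zeros or poles outside $\Delta$, with the following property. For every local section $f$ of $\cG_{\amax}$, the map $k(X)\to k(X')$ defined by $f\sigma$ (cf.~\S\,1.4) sends $\cG_0$ into $\cO_{X'}$.
\end{lemma}

\begin{proof}
By \S\,1.6 (ii), there is a map $\lambda:\cA\to\cO_{X'}$ which generates the dual of $\cA$ as an $\cA$-module. Define $\sigma$ as the $k(X')$-linear map
\[ k(X)\longrightarrow k(X'),\qquad \varphi\longmapsto\lambda\big(\tau_0^{-1}(\varphi\,t^{\amax})\big). \]
Over $X\setminus\Delta$, the annihilator of $\ker(\iota)$ is generated by $\tau_0^{-1}(t^{\amax})$. Hence $\sigma$ generates the dual of $\cA/\ker(\iota)=F_*\cO_X$ there. If $f$ and $\varphi$ are local sections of $\cG_{\amax}$ and $\cG_0$, then $f\varphi\,t^{\amax}$ lies in $\tau_0(\cA)$. So $\sigma(f\varphi)$ lies in $\cO_{X'}$.
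\end{proof}

\section{Restriction to a curve}

In this section we fix a curve $C\subseteq X$ such that
\begin{equation}\label{eq:good}
C\not\subseteq\Delta,\quad\text{and $a|_C$ is birational onto its image.}
\end{equation}
Denote by $\nu:\widetilde{C}\to C$ its normalization, and set $z:=Z\cdot C\geq0$.

\begin{defi}
For $\alpha\in I^c$ and $i\geq0$, let $\cG_{\alpha,i}$ be the image of $\cG_\alpha\cap\cO_X(-iC)$ in $\cO_C(-iC)$. It equals $\cO_C(-iC)$ outside $\Delta$, so it generates an $\cO_{\widetilde C}$-submodule of finite colength in $\nu^*\cO_C(-iC)$. Denote this colength by $\delta(\alpha,i)$, and set
\[ \epsilon(\alpha,i):=\delta(\alpha,i)-\alpha_c\,(B\cdot C),\qquad \eb(\alpha,i):=\min\{\epsilon(\alpha,i),\,qz\}. \]
\end{defi}

By Proposition \ref{prop:slices} (iii), $\cG_\alpha\cap\cO_X(-iC)\subseteq\cO_X(-\alpha_cB-iC)$. Hence
\[ 0\leq\eb(\alpha,i)\leq\epsilon(\alpha,i). \]

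\begin{lemma}\label{lem:top}
There is a constant $\gamma\geq0$, independent of $q$, such that
\[ \delta(\amax,q-1)\ \geq\ (q-1)\,(K\cdot C)-\gamma . \]
\end{lemma}

\begin{proof}
Let $\mathfrak{c}\subseteq\cO_C$ be the conductor of the finite birational morphism $C\to a(C)$, and let $\gamma$ be the colength of $\mathfrak{c}\,\cO_{\widetilde C}$ in $\cO_{\widetilde C}$.

First, we observe that $\mathfrak{c}\subseteq\cG_{0,0}$. Let $x\in C$, and let $R$ be the semilocal ring of $C$ over $a(x)$. An element of $\mathfrak{c}_x$ has the form $\varphi/\psi$, where $\varphi$ is in the conductor ideal of $R$ and $\psi\in R$ is a unit at $x$. It equals $\psi^{-q}\cdot\varphi\psi^{q-1}$. The first factor lies in $\cO_{C',x}$, and the second is the restriction of a local function on $A$. So the product lies in $\cG_{0,0}$.

Now let $f$ be a local section of $\cG_{\amax}\cap\cO_X(-(q-1)C)$, and let $\sigma$ be as in Lemma \ref{lem:socle}. The section $\sigma$ is a generator at the generic point of $C$. So, by \S\,1.5, $f\sigma$ induces a map $k(C)\to k(C')$. By Lemma \ref{lem:socle}, this map sends $\cG_{0,0}$, and hence the ideal $\mathfrak{c}$, into $\cO_{C'}$. Applying \S\,1.5 again, we obtain
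\[ \mathfrak{c}\cdot\cG_{\amax,\,q-1}\cdot\sigma|_C\ \subseteq\ \omega_X^{\otimes(1-q)}(-(q-1)C)|_C . \]
The divisor of $\nu^*\sigma$ has degree $(1-q)(K\cdot C)$. Taking degrees on $\widetilde C$ gives
\[ \gamma+\delta(\amax,q-1)+(1-q)(K\cdot C)\geq0. \qedhere \]
\end{proof}

We have no useful lower bound for an individual $\epsilon(\alpha,i)$. The next proposition bounds their sum over the region $\alpha_c+i\leq q-1$.

\begin{prop}\label{prop:sum}
We have
\[ \sum_{\alpha\in I^c}\ \sum_{i=0}^{q-1-\alpha_c}\eb(\alpha,i)\ \geq\ \frac{q^c(q+1)}{6}\,\big((q-1)z-\gamma\big). \]
\end{prop}

\begin{proof}
Write elements of $I^c$ as pairs $(\beta,j)$ with $\beta\in I^{c-1}$ and $j\in I$, and put $\beta^*:=(q-1,\dots,q-1)-\beta$. Let $i_0,i_1,i_2$ be nonnegative integers with sum $q-1$. Proposition \ref{prop:slices} (ii) gives $\cG_{(\beta,i_2)}\subseteq\cG_{(0,i_2)}$. Hence, by Proposition \ref{prop:slices} (i),
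\[ \cG_{(\beta,i_0),\,i_1}\cdot\cG_{(\beta^*,i_1),\,i_2}\cdot\cG_{(\beta,i_2),\,i_0}\ \subseteq\ \cG_{\amax,\,q-1}. \]
So the sum of the three corresponding values of $\delta$ is at least $\delta(\amax,q-1)$. Subtract $(q-1)(B\cdot C)$, and use Lemma \ref{lem:top} and the equality $K\cdot C=B\cdot C+z$. This yields
\[ \epsilon((\beta,i_0),i_1)+\epsilon((\beta^*,i_1),i_2)+\epsilon((\beta,i_2),i_0)\ \geq\ (q-1)z-\gamma . \]
The three terms are nonnegative and the right-hand side is at most $qz$. Therefore the inequality remains true with $\eb$ in place of $\epsilon$.

Now sum over the $q^{c-1}\cdot q(q+1)/2$ choices of $(\beta,i_0,i_1,i_2)$. Each of the three terms runs exactly once through the summands in the statement.
\end{proof}

\section{Computation via the Riemann--Roch formula}

We shall apply \S\,4 to a curve in the moving part of an adjoint linear system. We need the following vanishing theorem, which holds in every characteristic.

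\begin{thm}\label{thm:van}
If $L$ is a line bundle on $X$ with $L\cdot E_i\geq0$ for all $i$, then $R^1\mu_*(\omega_X\otimes L)=0$.
\end{thm}

\begin{proof}
This is a special case of \cite{Ko}, Theorem 10.4.
\end{proof}

For $P\in\widehat A(k)$, put $\omega_P:=\omega_X\otimes a^*P$. Let $D_P$ be the largest effective divisor on which the image of $\mu^*\mu_*\omega_P\to\omega_P$ vanishes. It is supported on $E$. Let $D$ be the coefficientwise minimum of all the $D_P$, and set
\[ M:=K-D . \]

\begin{lemma}\label{lem:fixed}
\leavevmode
\begin{itemize}
\item[(i)] For every sufficiently large integer $n$, there is a curve $C\not\subseteq E$ which satisfies \eqref{eq:good} and is numerically equivalent to $M+nH$. In particular, $M\cdot E_i\geq0$ for all $i$.
\item[(ii)] For every $q$ and every integer $j$, we have
\[ \chi\big(\mu'_*(\cA\otimes\cO_{X'}(M'))(j)\big)=q^g\Big(\chi(\cO_X)+\frac{\kappa}{2}\,j+\frac{h}{2}\,j^2\Big). \]
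\end{itemize}
\end{lemma}

\begin{proof}
Consider the line bundle $\cL:=\mathrm{pr}_X^*\omega_X\otimes(a\times\mathrm{id})^*\cP$ on $X\times\widehat A$, and put $\widehat\mu:=\mu\times\mathrm{id}$. The fibers of $\widehat\mu$ have dimension at most one, so $R^1\widehat\mu_*$ is right exact. By Theorem \ref{thm:van} and Nakayama's lemma, $R^1\widehat\mu_*\cL=0$. By right exactness, $R^1\widehat\mu_*$ also vanishes on the tensor product of $\cL$ with the pull-back of any coherent sheaf on $\widehat A$. Hence, for every closed subscheme $T\subseteq\widehat A$, we have $R^1\widehat\mu_*(\cL|_{X\times T})=0$, and the restriction map
\begin{equation}\label{eq:res}
\widehat\mu_*\cL\longrightarrow\widehat\mu_*(\cL|_{X\times T})
\end{equation}
is surjective.

We prove (i). Taking $T$ to be a point, we see that the coefficients of $D_P$ are upper semicontinuous in $P$. So $D_P=D$ for a general $P$, which we fix. For large $n$, the sheaf $(\mu_*\omega_P)(n-1)$ is globally generated. Then the linear system $|M+a^*P+nH|$ has no fixed component, and it defines an immersion on some dense open set $U\subseteq X\setminus(\Delta\cup E)$. A general member $C$ has no component in $X\setminus U$, so it is integral by Bertini's theorem.

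The morphism $a|_U$ is unramified. Hence the pairs of distinct points of $U$ with the same image in $A$ form a set of dimension at most two. Each pair imposes two conditions on $C$, so a general $C$ contains only finitely many pairs. Thus $a|_C$ is generically injective and generically unramified, and hence birational onto its image.

We prove (ii). A local section of $\widehat\mu_*\cL$ vanishes on $D\times\{P\}$ for every $P$. Since $\widehat A$ is reduced, it vanishes on $D\times\widehat A$. By the surjectivity of \eqref{eq:res}, the local sections of $\widehat\mu_*(\cL|_{X\times T})$ vanish on $D\times T$. Apply this to the Frobenius twists, taking for $T$ the subscheme $S$ of \S\,1.6 (iii). We obtain
\[ \mu'_*(\cA\otimes\cO_{X'}(M'))=\mu'_*(\cA\otimes\omega_{X'}),\qquad R^1\mu'_*(\cA\otimes\omega_{X'})=0 . \]
Assertion (ii) now follows from \S\,1.6 (i) and the Riemann--Roch formula on $X'$.
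\end{proof}

The filtration of $\cA$ induces a filtration of the sheaf in Lemma \ref{lem:fixed} (ii). Its graded pieces are
\[ \cF_\alpha:=\frac{\mu'_*(\cA^{\geq\alpha}\otimes\cO_{X'}(M'))}{\mu'_*(\cA^{>\alpha}\otimes\cO_{X'}(M'))}\ \subseteq\ \mu'_*(\cG_\alpha\otimes\cO_{X'}(M')). \]
In particular,
\begin{equation}\label{eq:total}
\chi(\cO_X)=\frac1{q^c}\sum_{\alpha\in I^c}\frac{\chi(\cF_\alpha)}{q^2}.
\end{equation}

\begin{thm}\label{thm:main}
We have $\ 6\,\chi(\cO_X)\leq M^2-D\cdot M$.
\end{thm}

\begin{proof}
Fix a large integer $n$ and a curve $C$ as in Lemma \ref{lem:fixed} (i). We shall let $q$ tend to infinity first, and then $n$. The constants implied by $O(\cdot)$ are independent of $n$, $q$ and $\alpha$. Those implied by $O_n(\cdot)$ may depend on $n$ and $C$, but not on $q$ or $\alpha$.

The divisors $Z$ and $D$ are orthogonal to $H$, and $M-B$ is linearly equivalent to $Z-D$. So the numbers
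\[ z=Z\cdot C=Z\cdot M,\qquad w:=(M-B)\cdot C=z-D\cdot M \]
do not depend on $n$, whereas
\[ m:=C^2=M^2+2n\kappa+n^2h \]
tends to infinity with $n$.

Let $\alpha\in I^c$. We choose a twist $j$ depending on $\alpha$, by setting
\[ x:=\frac{\alpha_c}{q},\qquad j:=\lceil n(1-x)\rceil,\qquad u:=j-n(1-x). \]
Then $1\leq j\leq n$ and $0\leq u<1$. The class $M+jH-xB$ is numerically equivalent to $(1-x)C+uH+x(M-B)$. Hence
\[ (M+jH-xB)\cdot C=(1-x)m+v,\qquad\text{where}\quad v:=u(\kappa+nh)+xw . \]
Note that $v\geq-|w|$. For $i\geq0$, put
\[ b_i:=m\Big(1-x-\frac iq\Big)+v . \]

First, we bound $h^0(\cF_\alpha(j))$. A global section of $\cF_\alpha(j)$ is a section of $\cO_X(q(M+jH))$. Locally, it is the product of a section of $\cG_\alpha$ and the $q$-th power of a generator of $\cO_X(M+jH)$. Filter the space of global sections by the order of vanishing along $C$. The $i$-th graded piece embeds in the space of sections of a line bundle on $\widetilde C$ of degree
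\[ q(M+jH)\cdot C-im-\delta(\alpha,i)=qb_i-\epsilon(\alpha,i). \]
A line bundle of degree $d\geq0$ on $\widetilde C$ has at most $d+1$ independent sections, and $b_i\geq0$ for only $O_n(q)$ values of $i$. Therefore
\[ \frac{h^0(\cF_\alpha(j))}{q^2}\leq\frac1q\sum_{i\geq0}\Big(b_i-\frac{\eb(\alpha,i)}{q}\Big)_{+}+O_n\Big(\frac1q\Big). \]

Recall that $0\leq\eb(\alpha,i)/q\leq z$. So the $i$-th summand is always at most $(b_i)_+$, and it equals $(b_i)_+-\eb(\alpha,i)/q$ when $b_i\geq z$. Among the indices $0\leq i\leq q-1-\alpha_c$, at most $q(z+|w|)/m$ satisfy $b_i<z$. Also, comparison with an integral gives
\[ \frac1q\sum_{i\geq0}(b_i)_+\leq\frac{b_0^2}{2m}+O_n\Big(\frac1q\Big). \]
Combining these facts, we obtain
\begin{equation}\label{eq:upper}
\frac{h^0(\cF_\alpha(j))}{q^2}\leq\frac{b_0^2}{2m}-\frac1{q^2}\sum_{i=0}^{q-1-\alpha_c}\eb(\alpha,i)+\frac{z(z+|w|)}{m}+O_n\Big(\frac1q\Big).
\end{equation}
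Since $v^2/m=u^2h+O(1/n)$ and $j=n(1-x)+u$, the first term on the right is
\begin{equation}\label{eq:expand}
\begin{split}
\frac{b_0^2}{2m}&=\frac{(1-x)^2}{2}\,m+(1-x)v+\frac{v^2}{2m}\\
&=\frac{(1-x)^2}{2}\,M^2+x(1-x)w+(1-x)\kappa j+\frac h2\,j^2+O\Big(\frac1n\Big).
\end{split}
\end{equation}

On the other hand, Lemma \ref{lem:hilb} below gives
\begin{equation}\label{eq:lower}
\frac{h^0(\cF_\alpha(j))}{q^2}\geq\frac{\chi(\cF_\alpha)}{q^2}+(1-x)\kappa j+\frac h2\,j^2+O_n\Big(\frac1q\Big).
\end{equation}
When we compare \eqref{eq:upper}, \eqref{eq:expand} and \eqref{eq:lower}, the terms involving $j$ cancel. What remains is
\[ \frac{\chi(\cF_\alpha)}{q^2}\leq\frac{(1-x)^2}{2}\,M^2+x(1-x)w-\frac1{q^2}\sum_{i=0}^{q-1-\alpha_c}\eb(\alpha,i)+O\Big(\frac1n\Big)+O_n\Big(\frac1q\Big). \]

Finally, average over $\alpha\in I^c$ and let $q$ tend to infinity. By \eqref{eq:total}, the left-hand side averages to $\chi(\cO_X)$. The averages of $(1-x)^2/2$ and of $x(1-x)$ both tend to $1/6$. By Proposition \ref{prop:sum}, the average of $q^{-2}\sum_i\eb(\alpha,i)$ has lower limit at least $z/6$. Hence
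\[ \chi(\cO_X)\leq\frac{M^2+w-z}{6}+O\Big(\frac1n\Big)=\frac{M^2-D\cdot M}{6}+O\Big(\frac1n\Big). \]
Letting $n$ tend to infinity, we obtain the theorem.
\end{proof}

It remains to justify \eqref{eq:lower}.

\begin{lemma}\label{lem:hilb}
For every $\alpha\in I^c$ and every $j\geq1$, we have
\[ h^0(\cF_\alpha(j))\ \geq\ \chi(\cF_\alpha(j))=\chi(\cF_\alpha)+q\Big(q-\alpha_c-\frac12\Big)\kappa\,j+\frac{q^2h}{2}\,j^2 . \]
\end{lemma}

\begin{proof}
Put $L_j:=\cO_X(qM-\alpha_cB+qjH)$. By Proposition \ref{prop:slices} (iii), $\cF_\alpha$ is a subsheaf of $F_*\mu_*L_0$. The two sheaves agree outside $\mu(\Delta\cup E)$. So the Hilbert polynomial of their quotient has degree at most one. Its linear coefficient $r_\alpha$ is nonnegative, and vanishes only if the quotient has finite length.

The sheaf $R^1\mu_*L_0$ has finite length, and $M\cdot H=B\cdot H=\kappa$. Thus the Riemann--Roch formula for $L_j$ gives
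\[ \chi(\cF_\alpha(j))=\chi(\cF_\alpha)+\Big(q\Big(q-\alpha_c-\frac12\Big)\kappa-r_\alpha\Big)j+\frac{q^2h}{2}\,j^2 . \]
The sum over $\alpha$ of the coefficients of $j$ is $q^g\kappa/2-\sum_\alpha r_\alpha$. By Lemma \ref{lem:fixed} (ii), it is also $q^g\kappa/2$. Hence every $r_\alpha$ is zero. This proves the equality in the statement, and shows that $F_*\mu_*L_0/\cF_\alpha$ has finite length.

Consequently $H^2(\cF_\alpha(j))\cong H^2(\Xb,\mu_*L_j)$, which is dual to $\mathrm{Hom}(\mu_*L_j,\omega_{\Xb})$. A nonzero homomorphism would give a nonzero section of $\omega_X\otimes L_j^{-1}$ over $X\setminus E$, and hence $L_j\cdot H\leq\kappa$. But
\[ L_j\cdot H=(q-\alpha_c)\kappa+qjh>\kappa . \]
So $H^2(\cF_\alpha(j))=0$, and the inequality follows.
\end{proof}

We can now deduce the results stated in the Introduction.

\begin{cor}\label{cor:main}
Let $a:X\to A$ be a morphism from a smooth projective surface to an abelian variety over an arbitrary algebraically closed field. Let $E_1,\dots,E_r$ be curves on $X$ with negative definite intersection matrix, such that $K\cdot E_i\geq0$ for all $i$. If $a$ is unramified outside the union of the $E_i$ and a finite set, then $K^2\geq6\chi(\cO_X)$.
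\end{cor}

\begin{proof}
Spread out $X$, $A$, $a$ and the $E_i$ over a finitely generated subring of the ground field. After shrinking the base, the hypotheses hold on every geometric fiber, and $K^2$ and $\chi(\cO_X)$ are constant. Passing to a geometric fiber over a closed point, we may assume that we are in the situation of \S\,1.1 and \S\,1.2. Since $K=M+D$, we have
\[ K^2-(M^2-D\cdot M)=D\cdot K+2\,D\cdot M . \]
The right-hand side is nonnegative, by the hypothesis on $K$ and by Lemma \ref{lem:fixed} (i). So the assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:reid}
Let $X$ be a minimal surface of general type over an arbitrary algebraically closed field. Suppose that its Albanese map $a$ is birational onto its image $Y$, and that the normalization morphism of $Y$ is unramified outside a finite set. (The latter holds if $Y$ has isolated singularities.) Then $K^2\geq6\chi(\cO_X)$.
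\end{cor}

\begin{proof}
Let $E_1,\dots,E_r$ be the curves contracted by $a$. By the Hodge index theorem, their intersection matrix is negative definite. By Zariski's main theorem, the complement of their union is an open subset of the normalization of $Y$. Since $K$ is nef, Corollary \ref{cor:main} applies.
\end{proof}

\section{Relation with other results}

We end by comparing Theorem A with some known inequalities.

\subsection{}
Suppose that $a$ is unramified outside a finite set. Then $\Omega_X$ is nef, and $c_1^2\geq c_2$ follows from the nonnegativity of Schur polynomials in the Chern classes of a nef bundle (cf.~\cite{FL}). This argument fails as soon as one of the $E_i$ is a smooth rational curve, because $\Omega_X|_{E_i}$ then has a quotient of degree $-2$.

Some condition on the ramification curves is necessary. A double cover of an abelian surface branched along a smooth ample divisor has $K^2=4\chi>0$, and its ramification curve has positive self-intersection.

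\subsection{}
Let $Y$ be a normal surface in an abelian threefold, and let $X\to Y$ be its minimal resolution. For a singular point $y$, denote by $p_g(y)$ its geometric genus and by $K_y$ the exceptional divisor over $y$ in $K_{X/Y}$. Adjunction and the Riemann--Roch formula give
\[ K_X^2-6\chi(\cO_X)=\sum_y\big(6p_g(y)+K_y^2\big). \]
In his work on Durfee's conjecture, Enokizono proved an inequality for isolated hypersurface singularities which, by Laufer's formula, amounts to $6p_g(y)+K_y^2\geq0$ (cf.~\cite{En}). Wherever that local inequality is available, it gives Corollary \ref{cor:reid} for such surfaces $Y$.

The local inequality fails for general normal singularities. For instance, the cone over a twisted cubic has $p_g=0$ and $K_y^2=-1/3$. Corollary \ref{cor:reid} shows that, in an abelian variety of any dimension, singularities of this kind never bring $K^2$ below $6\chi$.

\subsection{}
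Finally, we indicate where our method stops. Suppose that $a$ is birational onto its image and is ramified along a curve which it does not contract, as happens over a cuspidal edge. Theorem A still applies if all the ramification curves together form a negative definite configuration. If they do not, then no nef and big divisor $H$ is orthogonal to all of them. The number $z$ in the proof of Theorem \ref{thm:main} then grows with $n$, and the term $z(z+|w|)/m$ in \eqref{eq:upper} no longer tends to zero. In characteristic zero these surfaces are covered by \cite{S}. In positive characteristic we leave Reid's conjecture for them open.

\end{document}
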